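\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}
\title{$F$-injectivity and parameter ideals: a short proof of Ma's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ whose local cohomology has finite length below the top degree. Ma proved that such a ring is $F$-injective exactly when all of its parameter ideals are Frobenius closed. We give a short proof in which both implications are read off from one commutative diagram comparing $R$ with its perfection. It needs only the basic properties of Koszul and \v{C}ech complexes, and the residue field is arbitrary. The same diagram shows that these rings are Buchsbaum when they are $F$-injective.
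\end{abstract}
\maketitle

\section{Introduction}

Following Fedder \cite{Fed83}, a local ring of characteristic $p>0$ is called $F$-injective when Frobenius kills no nonzero class in its local cohomology. For a Cohen-Macaulay ring this is easily translated into a statement about ideals. There is only one nonzero local cohomology module, and it is an increasing union of quotients by parameter ideals, so $F$-injectivity means that parameter ideals are Frobenius closed. For other rings these quotients need not embed in local cohomology. Ma showed that the translation nevertheless survives under a finiteness condition.

\begin{theorem}[{\cite[Theorem 1.1]{Ma15}}]
\label{main}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ such that the modules $H^i_\m(R)$, $i<\dim R$, have finite length. Then the two conditions below are equivalent:
\begin{enumerate}
\item $R$ is $F$-injective.
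\item All parameter ideals of $R$ are Frobenius closed.
\end{enumerate}
\end{theorem}

Combining this with an argument of Goto and Ogawa \cite{GO83}, he settled a question of Takagi.

\begin{corollary}[{\cite[Corollary 1.3]{Ma15}}]
\label{cor}
An $F$-injective ring satisfying the hypothesis of Theorem \ref{main} is Buchsbaum.
\end{corollary}

Ma's proof of $(1)\Rightarrow(2)$ passes to a complete $F$-finite ring by the $\Gamma$-construction, applies the St\"uckrad--Vogel surjectivity criterion to $R^{1/q}/R$, and then compares lengths and multiplicities. His proof of $(2)\Rightarrow(1)$ rests on theorems of Schenzel and Goto about Buchsbaum rings. Quy and Shimomoto \cite{QS17} proved $(2)\Rightarrow(1)$ for all local rings, using filter regular sequences and the Nagel--Schenzel isomorphism. They also showed that $(1)\Rightarrow(2)$ fails without the finiteness condition, and they deduced a generalization of Ma's implication from a theorem on standard sequences in reduced $F$-finite rings.

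The two arguments closest to ours are the following. Quy \cite[Section 3]{Quy19} bounded Frobenius test exponents by a diagram chase along the rings $R/(x_1,\dots,x_j)$, using the relative Frobenius action of \cite{PQ19} (see also \cite{HQ22,HQ26}). For an $F$-injective ring as in Theorem \ref{main}, his bound says that {\it standard} parameter ideals are Frobenius closed. To get $(2)$ from this statement one must know that every parameter ideal is standard, which is Corollary \ref{cor}. Bhatt, Ma and Schwede \cite[Section 3]{BMS18} proved that corollary directly. They observed that the lower local cohomology of the perfection of $R$ is killed by the maximal ideal of the perfection, and then applied Tor-independence for perfect rings and Schenzel's derived category criterion. The shortest route to Theorem \ref{main} that we know of in the literature combines these two papers with the converse from \cite{QS17}.

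Our proof keeps the observation of Bhatt, Ma and Schwede and the shape of Quy's diagram chase, and it dispenses with the theory around both. Three things make this possible.
\begin{itemize}
\item We tensor the \v{C}ech complex with Koszul complexes instead of passing to quotient rings, a classical device in the study of cohomological annihilators \cite[Section 8.1]{BH98}. The exact sequences we need then exist for formal reasons, so filter regular sequences play no role.
\item We compare $R$ with its perfection, and the chase needs left exactness only in the row belonging to the perfection. This holds for {\it every} system of parameters, because the maximal ideal of the perfection is idempotent, and modules killed by an idempotent ideal are closed under extensions (the starting point of almost ring theory \cite{GR03}). So standard systems of parameters and Buchsbaum criteria are not needed.
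\item The left square of the same diagram proves the converse, so the Nagel--Schenzel isomorphism is not needed either.
\end{itemize}
There is also no reduction to complete, reduced or $F$-finite rings. The papers just cited are mentioned for credit only, and none of their results is used below.

In what follows $(R,\m)$ is a Noetherian local ring of characteristic $p>0$ and dimension $n$, and tensor products are over $R$. Section 2 sets up the perfection and the complexes. Section 3 contains the proofs of Theorem \ref{main} and Corollary \ref{cor}. We do not discuss the separate results of \cite{Ma15} on Du Bois singularities.

\section{Preliminaries}

A {\it parameter ideal} is an ideal generated by a full system of parameters. The {\it Frobenius closure} $I^F$ of an ideal $I$ consists of the $z\in R$ with $z^{p^e}\in I^{[p^e]}$ for some $e$, and $I$ is {\it Frobenius closed} if it equals $I^F$. The Frobenius endomorphism induces additive maps $F\colon H^i_\m(R)\to H^i_\m(R)$ with $F(a\eta)=a^pF(\eta)$, and $R$ is {\it $F$-injective} if they are all injective. We refer to the hypothesis of Theorem \ref{main} by saying that $R$ has {\it finite local cohomology}. Finally, $R$ is {\it Buchsbaum} if
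\[(x_1,\dots,x_{i-1}):x_i=(x_1,\dots,x_{i-1}):\m\]
for all systems of parameters $x_1,\dots,x_n$ and all $1\le i\le n$.

The {\it perfection} of $R$ and its maximal ideal are
\[S=\varinjlim\,(R\xrightarrow{F}R\xrightarrow{F}\cdots),\qquad \n=\varinjlim\,(\m\xrightarrow{F}\m\xrightarrow{F}\cdots).\]
We make $S$ an $R$-algebra through the initial copy of $R$, so that $\m S\subseteq\n$. Every element of $\n$ is the $p$-th power of an element of $\n$, and therefore $\n=\n^2$. The next lemma is well known; its last part is the observation from the proof of \cite[Lemma 3.3]{BMS18}.

\begin{lemma}
\label{perfection}
Let $I$ be an ideal of $R$ and $i$ an integer.
\begin{enumerate}
\item $I$ is Frobenius closed if and only if $R/I\to S/IS$ is injective.
\item $F$ is injective on $H^i_\m(R)$ if and only if $H^i_\m(R)\to H^i_\m(S)$ is injective.
\item If $H^i_\m(R)$ has finite length, then $\n H^i_\m(S)=0$.
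\end{enumerate}
\end{lemma}
\begin{proof}
Quotients and \v{C}ech cohomology commute with direct limits, so
\[S/IS=\varinjlim\,(R/I\xrightarrow{F}R/I^{[p]}\xrightarrow{F}\cdots),\qquad H^i_\m(S)=\varinjlim\,(H^i_\m(R)\xrightarrow{F}H^i_\m(R)\xrightarrow{F}\cdots).\]
This gives (1) and (2). For (3), represent an element of $\n$ and an element of $H^i_\m(S)$ at a common stage, by $a\in\m$ and $\eta\in H^i_\m(R)$. After $e$ more steps their product is represented by $a^{p^e}F^e(\eta)$. This is zero for large $e$, since a power of $\m$ kills $H^i_\m(R)$.
\end{proof}

For $a\in R$, let $K(a)=[R\xrightarrow{a}R]$ and $C(a)=[R\to R_a]$, both placed in cohomological degrees $0$ and $1$. Given a system of parameters $x_1,\dots,x_n$, an $R$-module $M$ and $0\le j\le n$, put
\[H^i_j(M)=H^i\big(K(x_1)\otimes\cdots\otimes K(x_j)\otimes C(x_1)\otimes\cdots\otimes C(x_n)\otimes M\big).\]
These modules vanish for $i<0$, and $H^i_0(M)=H^i_\m(M)$. As $j$ increases they lead from local cohomology to Koszul cohomology.

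\begin{lemma}
\label{koszul}
The following hold naturally in $M$.
\begin{enumerate}
\item For $1\le j\le n$ and all $i$ there is an exact sequence
\[H^{i-1}_{j-1}(M)\xrightarrow{x_j}H^{i-1}_{j-1}(M)\xrightarrow{\delta_M}H^i_j(M)\to H^i_{j-1}(M).\]
For $M=S$ it is a sequence of $S$-modules.
\item $H^i_n(M)$ is the Koszul cohomology $H^i(x_1,\dots,x_n;M)$, and
\[H^n_j(M)\cong\varinjlim_t M/(x_1,\dots,x_j,x_{j+1}^t,\dots,x_n^t)M\qquad(0\le j\le n).\]
In particular, $H^n_n(M)\cong M/(x_1,\dots,x_n)M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Tensor the degreewise split exact sequence $0\to R[-1]\to K(x_j)\to R\to0$ with the complex defining $H^\bullet_{j-1}(M)$, and take cohomology. The connecting map is multiplication by $\pm x_j$.

(2) The projection $K(a)\otimes C(a)\to K(a)$ is a degreewise split surjection. Its kernel is a shift of $[R_a\xrightarrow{a}R_a]$, which is contractible. Hence the projection is a quasi-isomorphism after tensoring with any complex, and we may delete the factors $C(x_1),\dots,C(x_j)$ from the definition of $H^i_j(M)$. Since $C(a)=\varinjlim_tK(a^t)$, this gives
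\[H^i_j(M)\cong\varinjlim_tH^i(x_1,\dots,x_j,x_{j+1}^t,\dots,x_n^t;M).\]
The assertions are the cases $j=n$ and $i=n$.
\end{proof}

\section{Proof of the main results}

For a given system of parameters, let
\[\varphi^i_j\colon H^i_j(R)\to H^i_j(S)\]
be the map induced by $R\to S$. By the two lemmas above, $R$ is $F$-injective exactly when $\varphi^0_0,\dots,\varphi^n_0$ are injective, and $(x_1,\dots,x_n)$ is Frobenius closed exactly when $\varphi^n_n$ is injective. One more lemma allows us to move between $j=0$ and $j=n$.

\begin{lemma}
\label{key}
Assume that $R$ has finite local cohomology. For every system of parameters, every $i<n$ and every $0\le j\le n$, the module $H^i_j(R)$ has finite length and $\n H^i_j(S)=0$.
\end{lemma}
\begin{proof}
For $j=0$ this is the hypothesis together with Lemma \ref{perfection}(3). For $j>0$ we use induction and the exact sequence $H^{i-1}_{j-1}(M)\to H^i_j(M)\to H^i_{j-1}(M)$. If $M=R$, the outer terms have finite length, hence so does the middle term. If $M=S$, the outer terms are killed by $\n$, hence the middle term is killed by $\n^2=\n$.
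\end{proof}

We can now prove Theorem \ref{main}.

\begin{theorem}
\label{main2}
If $R$ has finite local cohomology, then the two conditions below are equivalent:
\begin{enumerate}
\item $R$ is $F$-injective.
\item All parameter ideals of $R$ are Frobenius closed.
\end{enumerate}
\end{theorem}
\begin{proof}
For any system of parameters, any $i\le n$ and any $1\le j\le n$, Lemma \ref{koszul}(1) gives a commutative diagram with exact rows
\begin{equation}
\label{diagram}
\vcenter{\xymatrix{
 & H^{i-1}_{j-1}(R)\ar[r]^-{\delta_R}\ar[d]^{\varphi^{i-1}_{j-1}} & H^i_j(R)\ar[r]\ar[d]^{\varphi^i_j} & H^i_{j-1}(R)\ar[d]^{\varphi^i_{j-1}}\\
0\ar[r] & H^{i-1}_{j-1}(S)\ar[r]^-{\delta_S} & H^i_j(S)\ar[r] & H^i_{j-1}(S).
}}
\end{equation}
Here $\delta_S$ is injective because $x_j$ kills $H^{i-1}_{j-1}(S)$, by Lemma \ref{key}.

\vspace{0.5em}

$(1)\Rightarrow(2)$. Take any system of parameters. If the outer vertical maps in (\ref{diagram}) are injective, then so is the middle one. Indeed, an element of $\ker\varphi^i_j$ maps to zero in $H^i_{j-1}(R)$, so it has the form $\delta_R(\theta)$. Then $\delta_S\varphi^{i-1}_{j-1}(\theta)=0$, whence $\theta=0$.

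The maps $\varphi^i_0$ are injective by hypothesis. By induction on $j$, the maps $\varphi^i_j$ are injective for all $i\le n$ and all $j$. In particular $\varphi^n_n$ is injective, so $(x_1,\dots,x_n)$ is Frobenius closed.

\vspace{0.5em}

$(2)\Rightarrow(1)$. Start with any system of parameters. For $j=1,\dots,n$ in turn, replace $x_j$ by a power that kills $H^0_{j-1}(R),\dots,H^{n-1}_{j-1}(R)$; these modules have finite length by Lemma \ref{key}. Since $C(a^t)=C(a)$, the replacement does not change $H^\bullet_k(R)$ for $k<j$. For the resulting system of parameters, the map $\delta_R$ in (\ref{diagram}) is always injective. The left square then shows that $\varphi^{i-1}_{j-1}$ is injective whenever $\varphi^i_j$ is.

Let $0\le j\le n$. By Lemma \ref{koszul}(2), $\varphi^n_j$ is a direct limit of maps $R/I\to S/IS$ with $I$ a parameter ideal, so it is injective. Hence so are $\varphi^{n-1}_{j-1},\dots,\varphi^{n-j}_0$. As $j$ was arbitrary, $R$ is $F$-injective.
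\end{proof}

Corollary \ref{cor} comes from the same maps, one degree lower.

\begin{corollary}
\label{cor2}
An $F$-injective local ring $R$ with finite local cohomology is Buchsbaum.
\end{corollary}
\begin{proof}
Let $x_1,\dots,x_n$ be any system of parameters. We saw in the proof of $(1)\Rightarrow(2)$ that $\varphi^{n-1}_n$ is injective, so $\m H^{n-1}_n(R)=0$ by Lemma \ref{key}. By Lemma \ref{koszul}(2), $H^{n-1}_n(R)$ is the module of relations on $x_1,\dots,x_n$ modulo the Koszul relations. Looking at the $i$-th coefficient of a relation, we find that $\sum_kr_kx_k=0$ implies $\m r_i\subseteq(x_k\mid k\ne i)$.

Now suppose that $zx_i\in(x_1,\dots,x_{i-1})$. Applying the above to the systems of parameters $x_1,\dots,x_i,x_{i+1}^t,\dots,x_n^t$ and using Krull's intersection theorem, we get
\[\m z\subseteq\bigcap_{t\ge1}(x_1,\dots,x_{i-1},x_{i+1}^t,\dots,x_n^t)=(x_1,\dots,x_{i-1}).\]
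Thus $(x_1,\dots,x_{i-1}):x_i\subseteq(x_1,\dots,x_{i-1}):\m$. The other inclusion holds because $x_i\in\m$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The induction deduces the injectivity of $\varphi^i_j$ from that of $\varphi^k_0$ for $k\le i$ alone. So in Corollary \ref{cor2} it is enough that $F$ be injective on $H^i_\m(R)$ for $i<n$. This recovers the stronger form of the corollary in \cite[Corollary 3.5]{BMS18}; see also \cite{QS17}.
\item If $R$ is $F$-finite with perfect residue field, then $(1)\Rightarrow(2)$ also follows quickly from \cite[Lemma 3.9]{BMS18}, where a comparison of lengths shows that $F^e_*R/R$ has depth at least $n$. That comparison breaks down over an imperfect residue field, whereas the residue field plays no role in the proof above.
\end{enumerate}
\end{remark}

\end{document}
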